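\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Half}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\FM}{\mathbb M}
\newcommand{\FH}{\mathbb M^{\rm hol}}
\newcommand{\FS}{\mathbb S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Jmer}{J^{\rm mer}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand\smallmat[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

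\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Formal series with poles]{Automatic convergence for series of meromorphic Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which formal series of meromorphic Jacobi forms with an involution condition are Fourier-Jacobi expansions of meromorphic modular forms. We treat Siegel modular groups of every degree and paramodular groups of every level. A series is modular exactly when the size of its denominators grows more slowly than a linear rate that depends only on the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A meromorphic Siegel modular form is a quotient of two holomorphic ones. We consider the groups
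$$
\Gamma=\Sp(2g,\Z)\quad(g\ge2),\qquad\qquad \Gamma=K(N)^+\quad(g=2),
$$
where $K(N)^+$ is the paramodular group of level~$N$ extended by its Fricke involution. In the first case we put $N=1$. Many modular forms that occur in practice have poles. Borcherds products often do~\cite{GN}, and so does the reciprocal of Igusa's cusp form~$\chi_{10}$, which counts dyons~\cite{DMZ} and curves on the product of a K3 surface and an elliptic curve~\cite{OP}. Such functions tend to be known first through their Fourier-Jacobi coefficients, and their modularity has to be proved afterwards.
\smallskip

Write $\Omega=\smallmat{\tau}{z}{z'}{\omega}$ with $\tau\in\Half_{g-1}$, and put $\xi=e(N\omega)$. A meromorphic modular form~$f$ of weight~$k$ has an expansion
\begin{equation}\label{eqseries}
\sum_{m\ge m_0}\phi_m(\tau,z)\,\xi^m,
\end{equation}
denoted $\FJ(f)$, in which $\phi_m$ is a meromorphic Jacobi form of weight~$k$ and index~$Nm$. Each $\phi_m$ can be expanded further in $q=e(\tau_{g-1,g-1})$, with coefficients in a field~$\KK$ of meromorphic functions of the remaining variables. The resulting double series $\ff$ satisfies an {\em involution condition\/}:
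\begin{equation}\label{eqinv}
\text{$\ff$ lies in the fraction field of $\KK[[q,\xi]]$, \ and \ $\mu\ff=(-1)^k\ff$.}
\end{equation}
Here $\mu$ exchanges the last two rows and columns of~$\Omega$, scaled so that it exchanges $q$ and~$\xi$. In degree two, if the powers of~$q$ are bounded below, the condition just says that the coefficients of $q^j\xi^m$ and $q^m\xi^j$ agree up to the sign $(-1)^k$ as functions of~$z$. Let $\FS(k)$ be the space of all formal series~\eqref{eqseries} that satisfy~\eqref{eqinv}. We call such a series {\em modular\/} if it equals $\FJ(f)$ for some meromorphic modular form~$f$.

If every $\phi_m$ is holomorphic, then a series in $\FS(k)$ is known to be modular. This fails once poles are allowed, because any power series in a modular function that vanishes on the boundary lies in $\FS(0)$. The problem is to say how large the poles may be. We measure them as follows.

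\begin{defn}\label{defden}
Let $\ff$ be a series of the form~\eqref{eqseries}. A {\em denominator of order~$M$\/} for~$\ff$ is a series $\fh=\sum_{m\ge0}\psi_m\xi^m$ with the following properties.
\begin{enumerate}
\item Each $\psi_m$ is a holomorphic Jacobi form of weight~$w$ and index $a+Nm$, and $\psi_0\ne0$.
\item For all $m<M$, the coefficient of $\xi^m$ in $\fh\ff$ is a holomorphic Jacobi form.
\end{enumerate}
The {\em size\/} of~$\fh$ is $w+a$. Let $\delta(\ff,M)$ be the least size of a denominator of order~$M$, and put
$$
\rho(\ff)=\limsup_{M\to\infty}\frac{\delta(\ff,M)}{M}.
$$
\end{defn}

A denominator may change with~$M$, and no symmetry is asked of it. For example, it may be a single Jacobi form that clears the poles of the $\phi_m$ with $m<M$.

\begin{theorem}[Main Theorem]\label{thmainintro}
There is a constant $\varepsilon>0$, depending only on~$\Gamma$, such that the following are equivalent for all $k\in\Z$ and $\ff\in\FS(k)$.
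\begin{enumerate}
\item[(i)] $\ff$ is modular.
\item[(ii)] $\delta(\ff,M)$ is bounded.
\item[(iii)] $\rho(\ff)<\varepsilon$.
\end{enumerate}
\end{theorem}

The linear rate is the correct one, and the upper limit cannot be replaced by a lower limit. Indeed, Proposition~\ref{propexample} gives a nonmodular series with $\rho(\ff)<\infty$ and $\liminf\delta(\ff,M)/M=0$. The simplest consequence of the theorem is the following.

\begin{cor}\label{corquot}
A quotient of two formal Fourier-Jacobi series with holomorphic coefficients is modular as soon as the quotient satisfies the involution condition.
\end{cor}

For holomorphic coefficients, automatic convergence was discovered by Aoki~\cite{Aoki00} for $\Sp(4,\Z)$. It was extended to paramodular levels $N\le4$ by Ibukiyama, Poor and Yuen~\cite{IPY}, to vector valued series by Bruinier~\cite{Bruinier} and Raum~\cite{Raum15}, to all degrees by Bruinier and Raum~\cite{BR15}, and to all paramodular levels by Aoki, Ibukiyama and Poor~\cite{AIP}. We use the last two results. Other arithmetic groups are treated in~\cite{BR24,Fan,Pollack,Raum26}, and a cohomological approach is taken in~\cite{Flores}. All of these theorems assume holomorphic coefficients. Expansions of meromorphic forms appear in~\cite{Bruinier,Raum15}, as a tool for showing that a form with holomorphic coefficients has no poles.

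Corollary~\ref{corquot} is close in spirit to the property G3 of Hironaka and Matsumura~\cite{HM}, which is related to bounds on cohomological dimension such as that of Fan~\cite{Fan}. That property concerns formal functions that are already known to be local quotients along the whole boundary. Theorem~\ref{thmainintro} uses one cusp and one involution, and it does not assume that any one denominator works to all orders.

As in~\cite{BR15,AIP}, our proof first shows by a dimension count that $\ff$ is algebraic over the ring of modular forms. In the presence of poles this does not imply modularity, as a binomial series $\sqrt{1+\fu}$ in a modular function~$\fu$ suggests. We therefore use the growth of the denominators a second time, to rule out ramification. A finiteness argument for field extensions then makes the rate uniform.
\smallskip

We prove two further results about poles of a prescribed kind. In degree three or more, poles that a single Jacobi form can clear cheaply do not exist.

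\begin{theorem}\label{thhigh}
Let $g\ge3$ and $\ff=\sum\phi_m\xi^m\in\FS(k)$. Suppose that for each~$M$ there is a nonzero holomorphic Jacobi form $\psi$, of weight and index $o(M)$, such that $\psi\phi_m$ is holomorphic for all $m<M$. Then $\ff$ is the expansion of a holomorphic modular form.
\end{theorem}

For $\Sp(4,\Z)$ we find the exact critical rate for poles along a given divisor; see Theorem~\ref{thtwo}. For the divisor of $\chi_{10}$ the critical rate is infinite, so no growth condition is needed.

\begin{cor}\label{corchi}
Let $\Gamma=\Sp(4,\Z)$ and let $k$ be even. Let $\ff\in\FS(k)$ have its powers of~$q$ bounded below. Suppose that each $\phi_m$ has poles, of any order, only at $z\in\Z\tau+\Z$. Then $\ff=\FJ(F/\chi_{10}^p)$ for some $p\ge0$ and some holomorphic modular form~$F$.
\end{cor}

\section{Notation.}

We write $e(x)=e^{2\pi ix}$, $\sigma'$ for the transpose of~$\sigma$, and $t[\sigma]=\sigma't\sigma$. Throughout,
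$$
n=g-1,\qquad d=g(g+1)/2,\qquad U=\Half_n\times\C^n,
$$
where $\Half_n$ is the Siegel upper half space. The group $K(N)$ is the stabilizer in $\Sp(4,\Q)$ of the lattice $\Z\oplus\Z\oplus\Z\oplus N\Z$, and $K(1)^+=\Sp(4,\Z)$.
\smallskip

Let $M_k(\Gamma)$ be the space of holomorphic modular forms of weight~$k$. We use three standard facts~\cite{BB,Freitag}.
\begin{itemize}
\item For some even $k_0>0$, the space $M_{k_0}(\Gamma)$ contains $d+1$ algebraically independent forms.
\item There are nonzero cusp forms of some even weight.
\item In each large even weight there is an Eisenstein series with constant term~$1$. In particular there are nonzero meromorphic forms of every even weight.
\end{itemize}

For Jacobi forms we refer to~\cite{EZ,Ziegler}. Let $J_{k,m}$ be the space of holomorphic Jacobi forms on~$U$ of weight~$k$ and index~$m$. These have expansions
$$
\phi(\tau,z)=\sum_{t,r}c(t,r)\,e(\tr(t\tau)+r'z),\qquad
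c(t,r)\ne0\ \Rightarrow\ \smallmat{t}{r/2}{r'/2}{m}\ge0,
$$
with $t$ half-integral and $r\in\Z^n$. The {\em support\/} of~$\phi$ is the set of $(t,r)$ with $c(t,r)\ne0$. For $n\ge2$ the condition on the support follows from the transformation laws~\cite[Lemma~1.6]{Ziegler}. A holomorphic function on~$U$ that transforms with negative index is zero. Let $\Jmer_{k,m}$ be the space of quotients $\alpha/\beta$ with $\alpha\in J_{k+w,m+a}$ and $0\ne\beta\in J_{w,a}$ for some $w,a$.
\smallskip

Write $\tau=\smallmat{\tau_0}{u}{u'}{\tau_{nn}}$ and $z=(v,z_n)$, and put $q=e(\tau_{nn})$. The variables $(\tau_0,u,v,z_n)$ range over the connected manifold $W=\Half_{n-1}\times\C^{n-1}\times\C^{n-1}\times\C$. Let $\KK$ be the fraction field of $\mathcal O(W)$. Expansion in~$q$ embeds the field generated by all Jacobi forms into $\KK((q))$, and $\ord\phi$ denotes the order in~$q$. For $\phi\in J_{k,m}$ this is the least value of $t_{nn}$ on the support. Put
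$$
R=\KK[[q,\xi]],\qquad \FF=\operatorname{Frac}R\subseteq\KK((q))((\xi)).
$$
Let $\mu$ be the automorphism of $R$, and of~$\FF$, that exchanges $q$ with~$\xi$ and $u$ with~$v$. The order in~$\xi$ is written $\ord_\xi$.

\section{Formal Series.}

Let $\FM(k)$ be the space of series $\sum_{m\ge m_0}\phi_m\xi^m$ with $\phi_m\in\Jmer_{k,Nm}$. Let $\FH(k)$ be the subspace where all $\phi_m\in J_{k,Nm}$, and let
$$
\FS(k)=\{\ff\in\FM(k)\cap\FF:\ \mu\ff=(-1)^k\ff\}.
$$
Products and quotients preserve $\FM$ and~$\FS$, so $\FS(0)$ is a field. For $F\in M_k(\Gamma)$ we have $\FJ(F)\in\FH(k)\cap\FS(k)$. For a meromorphic form we define $\FJ(F/G)=\FJ(F)/\FJ(G)$. This series converges to $F/G$ for small $\xi\ne0$, wherever the leading coefficient of $\FJ(G)$ is nonzero. The modular elements of $\FS(0)$ form a subfield~$\MM$.

\begin{theorem}[\cite{BR15,AIP}]\label{thhol}
We have $\FH(k)\cap\FS(k)=\FJ(M_k(\Gamma))$.
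\end{theorem}

For $g=2$ this is the case of Fricke sign $+1$ in the Main Theorem of~\cite{AIP}. For $N=1$, the theorem of~\cite{BR15} (see also~\cite{Pollack}) says that a series in $\FH(k)$ is modular if its Fourier coefficients satisfy $a(T[\sigma])=\det(\sigma)^ka(T)$ for all $\sigma\in\GL(g,\Z)$. The Jacobi transformation laws give this relation for $\sigma=\smallmat{\alpha}{0}{\lambda'}{1}$ with $\alpha\in\GL(n,\Z)$ and $\lambda\in\Z^n$. The involution condition gives it for the transposition of the last two coordinates. These matrices generate $\GL(g,\Z)$.
\smallskip

The involution condition enters our estimates through the next lemma.

\begin{lemma}\label{lemcorner}
Let $b\in R$ be divisible by neither $q$ nor~$\xi$, and let $\beta$ be the order in~$q$ of $b|_{\xi=0}$. Let $\fp\in b^{-1}R[1/q\xi]$ be nonzero with $\mu\fp=\pm\fp$, and put $\nu=\ord_\xi\fp$. Then the coefficient of $\xi^\nu$ in~$\fp$ has order at least $\nu-\beta$ in~$q$.
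\end{lemma}
\begin{proof}
The ring $R$ is a unique factorization domain, and $\mu$ exchanges the valuations of~$\FF$ attached to the primes $q$ and~$\xi$. Both valuations therefore take the value~$\nu$ at~$\fp$, and also at $b\fp$. Hence $b\fp\in(q\xi)^\nu R$. The leading coefficient of~$\fp$ is that of $b\fp$ divided by $b|_{\xi=0}$.
\end{proof}

Every element of $\FF$ lies in $b^{-1}R[1/q\xi]$ for some such~$b$. We now record how denominators behave. The number $\delta(\ff,M)$ is always finite, because one Jacobi form clears any finite set of coefficients.

\begin{lemma}\label{lemrho}
\begin{enumerate}
\item If $\ff=\fa_1/\fa_2$ with $\fa_i\in\FH(k_i)$, then $\delta(\ff,M)$ is bounded.
\item For $\ff_i\in\FM(k_i)$ we have $\rho(\ff_1\ff_2)\le\rho(\ff_1)+\rho(\ff_2)$. If $k_1=k_2$, the same bound holds for $\rho(\ff_1+\ff_2)$.
\item Multiplication by a nonzero modular series does not change~$\rho$.
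\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $s=\ord_\xi\fa_2$. Then $\xi^{-s}\fa_2$ is a denominator of every order. For (2), choose $c\ge0$ with $\ord_\xi\ff_i\ge-c$. If $\fh_i$ is a denominator of order $M+c$ for~$\ff_i$, then $\fh_1\fh_2$ is a denominator of order~$M$ for the product and for the sum. Part (3) follows by applying (1) and (2) to the modular series and to its inverse.
\end{proof}

\begin{lemma}\label{lemlead}
Let $\ff\in\FM(k)$ have $\ord_\xi\ff\ge0$, and let $\fh=\sum\psi_m\xi^m$ be a denominator of order~$M$ with $\psi_0\in J_{w,a}$. Let
$$
\fp=\sum_{j=0}^D\fa_j\ff^j,\qquad \fa_j\in\FH(K-jk).
$$
For $m<M$, the coefficient of $\xi^m$ in $\fh^D\fp$ lies in $J_{K+Dw,\,Da+Nm}$. In particular, if $\fp$ has leading term $\pi\xi^\nu$ with $\nu<M$, then $\psi_0^D\pi\in J_{K+Dw,\,Da+N\nu}$.
\end{lemma}
\begin{proof}
We have $\fh^D\fp=\sum_j\fa_j\fh^{D-j}(\fh\ff)^j$. Every factor is a power series in~$\xi$ whose first $M$ coefficients are holomorphic Jacobi forms.
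\end{proof}

\section{Vanishing Order of Jacobi Forms.}

We need upper bounds for the vanishing of a Jacobi form, at the cusp and along divisors, that are linear in the weight and index. We obtain them by multiplying together the restrictions to torsion sections. Averaging over torsion points to bound the order is an idea of Aoki~\cite{Aoki22}; see also~\cite{AIP,LW}. We start from Siegel's classical bound~\cite{Freitag}: there is a $c_n>0$ such that every nonzero $F\in M_w(\Sp(2n,\Z))$ has a nonzero Fourier coefficient whose index has trace at most $c_nw$.

For $\phi\in J_{k,m}$ and $X=(\lambda,\eta)\in\Q^n\times\Q^n$, put
$$
\phi_X(\tau)=e(m\tau[\lambda])\,\phi(\tau,\tau\lambda+\eta).
$$
Let $\ell$ be a prime and $X\in\ell^{-1}\Z^{2n}$. By the transformation laws, $\phi_X^{\ell^2}$ depends only on $X$ modulo $\Z^{2n}$, and the slash action of $\gamma\in\Sp(2n,\Z)$ takes it to $\phi_{X\gamma}^{\ell^2}$; see~\cite[\S1]{EZ} and~\cite[\S1]{Ziegler}. The indices occurring in the Fourier series of $\phi_X$ have the form
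$$
s=t+\tfrac12(r\lambda'+\lambda r')+m\lambda\lambda'\ \ge0
$$
with $(t,r)$ in the support of~$\phi$. Since $r_i^2\le4mt_{ii}$, they satisfy
\begin{equation}\label{eqsii}
s_{ii}\ge\left(\sqrt{t_{ii}}-\sqrt m\,|\lambda_i|\right)^2.
\end{equation}
Let $X$ run over the nonzero classes of $\ell^{-1}\Z^{2n}/\Z^{2n}$, represented so that all $|\lambda_i|\le\frac12$, and set
$$
\mathcal N_\ell(\phi)=\prod_X\phi_X^{\ell^2}.
$$
This is a modular form for $\Sp(2n,\Z)$ of weight $k\ell^2(\ell^{2n}-1)$.

\begin{lemma}\label{lemnorm}
Let $0\ne\phi\in J_{k,m}$. For all large primes~$\ell$ we have $\mathcal N_\ell(\phi)\ne0$. For these~$\ell$, if all indices of $\phi_X$ have trace at least $t_X$, then the mean of the $t_X$ is at most $c_nk$.
\end{lemma}
\begin{proof}
Fix $\tau$ with $\phi(\tau,\cdot)\ne0$. The points $\tau\lambda+\eta$ of order~$\ell$ become dense in $\C^n$ as $\ell\to\infty$, so some $\phi_X$ is nonzero. The group $\Sp(2n,\Z)$ permutes the nonzero classes transitively, so all of them are nonzero. Every index of $\mathcal N_\ell(\phi)$ has trace at least $\ell^2\sum t_X$, and we apply Siegel's bound.
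\end{proof}

\begin{prop}\label{proporder}
Put $\kappa=4c_n$, and let $0\ne\phi\in J_{k,m}$.
\begin{enumerate}
\item The order $\nu=\ord\phi$ satisfies $\nu\le\kappa k$ or $\nu^3\le\kappa^2k^2m$.
\item The support of $\phi$ contains a pair with $\tr t\le2c_nk+nm/2$.
\item We have $\dim J_{k,m}\le C_0(k+m+1)^{d-1}$, where $C_0$ depends only on~$n$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) we may assume $\nu>0$. If $\sqrt m\,|\lambda_n|\le\frac12\sqrt\nu$, then by~\eqref{eqsii} we may take $t_X=\nu/4$. For the other $X$ we take $t_X=0$. As $\ell\to\infty$, the proportion of classes of the first kind tends to $\min(1,\sqrt{\nu/m})$, which we read as~$1$ when $m=0$. Lemma~\ref{lemnorm} gives $\nu\min(1,\sqrt{\nu/m})\le4c_nk$.

For (2), let $T$ be the least value of $\tr t$ on the support. For $x,y\ge0$ we have $\max(x-y,0)^2\ge x^2/2-y^2$. Together with~\eqref{eqsii} and $|\lambda_i|\le\frac12$, this gives $s_{ii}\ge t_{ii}/2-m/4$. So we may take $t_X=T/2-nm/4$ for all~$X$.

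By (2), a form is determined by its coefficients with $\tr t\le2c_nk+nm/2$. These pairs $(t,r)$ have $n(n+1)/2+n=d-1$ entries, each of size $O(k+m)$. This proves~(3).
\end{proof}

\begin{prop}\label{propdiv}
For each irreducible divisor $Y\subset U$ there is a constant $C_Y$ such that $\ord_Y\psi\le C_Y(w+a)$ for all nonzero $\psi\in J_{w,a}$.
\end{prop}
\begin{proof}
Put $j=\ord_Y\psi$. Suppose first that $\psi(\tau,\cdot)\ne0$ for some $(\tau,z)\in Y$. The function $\psi(\tau,\cdot)$ defines a divisor on the principally polarized abelian variety $\C^n/(\tau\Z^n+\Z^n)$. This divisor is numerically equivalent to $2a\Theta$ and has multiplicity at least~$j$ at~$z$. Since $3\Theta$ is very ample,
$$
j\le(2a\Theta)\cdot(3\Theta)^{n-1}=2\cdot3^{n-1}\,n!\,a.
$$

Otherwise $Y$ lies over the proper analytic subset of $\Half_n$ where $\psi(\tau,\cdot)=0$. By dimension, $Y=Y_0\times\C^n$ for an irreducible divisor $Y_0\subset\Half_n$. Each $\psi_X$ vanishes to order at least~$j$ along~$Y_0$, so
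$$
\ord_{Y_0}\mathcal N_\ell(\psi)\ge j\ell^2(\ell^{2n}-1).
$$
On the other hand, the order along $Y_0$ of a nonzero Siegel modular form is at most a constant times its weight. For $n=1$ this is the valence formula. In general it holds because the divisor of the form on the projective Satake compactification has degree proportional to the weight. Taking $\ell$ large, so that $\mathcal N_\ell(\psi)\ne0$, we get $j\le Cw$ with $C$ depending only on~$Y_0$.
\end{proof}

\begin{cor}\label{corpole}
Let $\phi\in\Jmer_{k,m}\setminus J_{k,m}$. There is a $c>0$ with the following property. If $0\ne\psi\in J_{w,a}$ and $\psi\phi^j$ is a holomorphic Jacobi form, then $w+a\ge cj$.
\end{cor}
\begin{proof}
If $\phi$ has a pole along a divisor~$Y$, then $\ord_Y\psi\ge j$ and Proposition~\ref{propdiv} applies.

Otherwise $\phi$ is holomorphic on~$U$. Then $m\ge0$, the condition on the support fails, and so $n=1$. Write $\phi=\alpha/\beta$ with $\alpha,\beta$ holomorphic Jacobi forms. For general~$z$ the function $\phi(\cdot,z)$ has a pole of order at most $\ord\beta$ at $q=0$, so $t$ is bounded below on the support of~$\phi$. For $\lambda\in\Q$ let $v_\lambda(\phi)$ be the minimum of $t+r\lambda+m\lambda^2$ on the support. If $m>0$, then $4mt-r^2$ is bounded below there, by the elliptic transformation law. If $m=0$, then $r=0$ there. In both cases the minimum is attained at finitely many pairs. Thus $v_\lambda(\phi)$ is the order in~$q$ of $e(m\lambda^2\tau)\phi(\tau,\lambda\tau+\eta)$ for general real~$\eta$, and $v_\lambda$ is additive on products.

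Since the condition on the support fails, $v_\lambda(\phi)<0$ for some~$\lambda$. From $v_\lambda(\psi\phi^j)\ge0$ we get $v_\lambda(\psi)\ge j\,|v_\lambda(\phi)|$. By Proposition~\ref{proporder}(2), the support of~$\psi$ contains a pair with $t\le2c_1w+a/2$. Therefore
$$
v_\lambda(\psi)\le(\sqrt t+\sqrt a\,|\lambda|)^2\le C(w+a),
$$
where $C$ depends only on~$\lambda$.
\end{proof}

\section{Algebraicity.}

In this section we show that a series with small denominators satisfies a polynomial equation over the modular forms. The degree is bounded independently of the series, and this will matter later. We keep the degree in~$\ff$ fixed and let only the weight of the coefficients grow.

\begin{prop}\label{propalg}
There are $\varepsilon_1>0$ and an integer~$D$, depending only on~$\Gamma$, with the following property. Let $k\ge0$, and let $\ff\in\FS(k)$ have $\ord_\xi\ff\ge0$ and $\rho(\ff)<\varepsilon_1$. Then
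$$
\sum_{j=0}^D\FJ(A_j)\,\ff^j=0
$$
for some $K$ and some $A_j\in M_{K-jk}(\Gamma)$, not all zero.
\end{prop}
\begin{proof}
We first fix the constants. Let $C_1$ be a positive integer with $C_1\ge4\kappa\sqrt N$, and put
$$
C_2=C_0(2C_1+1)(2NC_1+3)^{d-1}.
$$
Let $L$ be an integer with $L\ge d!\,k_0^d\,C_2$. Put $D=k_0L$ and $\varepsilon_1=1/(2C_1D)$.

For $K$ a large multiple of~$k_0$, consider the space
$$
V_K=\sum_{i=0}^L\FJ\big(M_{K-ik_0k}(\Gamma)\big)\,\ff^{\,ik_0}\ \subseteq\ \FS(K).
$$
Choose $b$ and $\beta$ as in Lemma~\ref{lemcorner} with $\ff\in b^{-1}R[1/q\xi]$. Then $V_K\subseteq b^{-D}R[1/q\xi]$. Since $\rho(\ff)<\varepsilon_1$, there is a $\nu_0\ge\max(1,2D\beta)$, independent of~$K$, such that
\begin{equation}\label{eqsmall}
D\,\delta(\ff,\nu+1)\le\frac{\nu}{2C_1}\qquad\text{for all }\nu\ge\nu_0.
\end{equation}

We bound the order of a nonzero $\fp\in V_K$. Let its leading term be $\pi\xi^\nu$, and suppose that $\nu\ge\nu_0$. Take a denominator of order $\nu+1$ and least size, with $\psi_0\in J_{w,a}$. By Lemma~\ref{lemlead}, $\psi_0^D\pi$ is a nonzero holomorphic Jacobi form of weight $K'=K+Dw$. Its index is $Da+N\nu\le2N\nu$. By Lemma~\ref{lemcorner}, its order is at least $\nu-D\beta\ge\nu/2$. Proposition~\ref{proporder}(1) now gives
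$$
\nu/2\le\kappa K'\qquad\text{or}\qquad(\nu/2)^3\le2\kappa^2K'^2N\nu.
$$
In either case $\nu\le C_1K'$. By~\eqref{eqsmall} we have $C_1K'\le C_1K+\nu/2$, so $\nu\le2C_1K$. Hence, once $\nu_1=2C_1K$ is at least~$\nu_0$, every nonzero element of $V_K$ has order at most~$\nu_1$.

Next we bound the dimension. By~\eqref{eqsmall} there is a denominator~$\fh$ of order $\nu_1+1$ with $D(w+a)\le K$. Send $\fp\in V_K$ to the coefficients of $\xi^0,\dots,\xi^{\nu_1}$ in $\fh^D\fp$. This linear map is injective by the bound on the order. Lemma~\ref{lemlead} and Proposition~\ref{proporder}(3) then give
$$
\dim V_K\le\sum_{m=0}^{\nu_1}\dim J_{K+Dw,\,Da+Nm}\le C_2K^d.
$$

Suppose that there were no relation of the stated kind. The sum defining $V_K$ would then be direct. Counting monomials in $d+1$ algebraically independent forms of weight~$k_0$, we would obtain
$$
\dim V_K\ge(L+1)\binom{K/k_0-Lk+d}{d}\sim\frac{L+1}{d!\,k_0^d}\,K^d.
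$$
For large $K$ this exceeds $C_2K^d$.
\end{proof}

\begin{cor}\label{cordegree}
Every $\ff\in\FS(0)$ with $\rho(\ff)<\varepsilon_1$ has degree at most~$D$ over~$\MM$.
\end{cor}
\begin{proof}
Choose a nonzero cusp form $\chi$ with $\ord_\xi(\FJ(\chi)\ff)\ge0$. By Lemma~\ref{lemrho}(3), the proposition applies to $\FJ(\chi)\ff$. In the resulting relation for~$\ff$ the coefficients $A_j\chi^j$ all have the same weight, and we divide by a nonzero one.
\end{proof}

\section{Holomorphicity.}

A series with meromorphic coefficients can be integral over the series with holomorphic coefficients and still have poles. The local model is
$$
\sqrt{x^2+\xi}=x+\frac{\xi}{2x}-\frac{\xi^2}{8x^3}+\cdots.
$$
Here the orders of the poles grow linearly. We show that something similar always happens.

\begin{prop}\label{prophol}
Let $\fg\in\FM(k)$ have $\ord_\xi\fg\ge0$ and satisfy a monic relation
$$
\fg^E+\fa_1\fg^{E-1}+\dots+\fa_E=0,\qquad\fa_j\in\FH(jk).
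$$
If $\liminf_{M\to\infty}\delta(\fg,M)/M=0$, then $\fg\in\FH(k)$.
\end{prop}
\begin{proof}
Write $\fg=\sum\gamma_m\xi^m$, and suppose that $\gamma_i$ is the first coefficient that is not a holomorphic Jacobi form. Put
$$
\fg_1=\fg-\sum_{m<i}\gamma_m\xi^m.
$$
Each power $\fg_1^j$ is a polynomial in~$\fg$ whose coefficients are series with holomorphic coefficients. The monic relation lowers its degree, so that
$$
\fg_1^j=\sum_{l<E}\fa_{j,l}\,\fg^l,\qquad\fa_{j,l}\in\FH((j-l)k).
$$
The point is that the degree on the right does not depend on~$j$.

The leading term of $\fg_1^j$ is $\gamma_i^j\xi^{ij}$. Let $\fh$ be a denominator of order~$M$ and least size, with constant term~$\psi_0$. By Lemma~\ref{lemlead}, $\psi_0^E\gamma_i^j$ is a holomorphic Jacobi form whenever $ij<M$. Corollary~\ref{corpole}, applied to $\gamma_i$, gives a $c>0$ such that
$$
E\,\delta(\fg,M)\ge cj\qquad\text{whenever }ij<M.
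$$
If $i=0$, this is absurd for $M=1$ and $j$ large. If $i>0$, take $j=\lfloor(M-1)/i\rfloor$. Then $\liminf\delta(\fg,M)/M\ge c/(Ei)>0$, against the hypothesis.
\end{proof}

\section{Main Theorem.}

The lower bound in the last proof depends on the position of the first pole, so it is not uniform. We therefore treat sublinear growth first and deduce the general case from it.

\begin{theorem}\label{thzero}
If $\ff\in\FS(k)$ has $\rho(\ff)=0$, then $\ff$ is modular.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemrho}(3) we may multiply $\ff$ by a power of a cusp form. So assume that $k\ge0$ and $\ord_\xi\ff\ge0$. Take the relation of Proposition~\ref{propalg}, and let $E$ be the largest index with $A_E\ne0$. Then $E\ge1$. The series $\fg=\FJ(A_E)\ff$ lies in $\FS(k_1)$ for $k_1=K-Ek+k$, and it has $\rho(\fg)=0$. It satisfies
$$
\fg^E+\sum_{j=1}^E\FJ(A_E^{j-1}A_{E-j})\,\fg^{E-j}=0,
$$
where $A_E^{j-1}A_{E-j}$ has weight $jk_1$. By Proposition~\ref{prophol} we have $\fg\in\FH(k_1)$. By Theorem~\ref{thhol} we have $\fg=\FJ(G)$ for some $G\in M_{k_1}(\Gamma)$. Hence $\ff=\FJ(G/A_E)$.
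\end{proof}

\begin{theorem}[Main Theorem]\label{thmain}
There is an $\varepsilon>0$, depending only on~$\Gamma$, such that every $\ff\in\FS(k)$ with $\rho(\ff)<\varepsilon$ is modular. Conversely, $\delta(\ff,M)$ is bounded for every modular~$\ff$.
\end{theorem}
\begin{proof}
The converse is Lemma~\ref{lemrho}(1).

We first find a constant $\varepsilon_2$ that works for all even weights. If there is none, then there are nonmodular series $\ff_1,\ff_2,\dots$ of even weights with $\sum_i\rho(\ff_i)<\varepsilon_1$. After dividing by meromorphic modular forms, we may assume that all $\ff_i\in\FS(0)$. Each of them is algebraic over~$\MM$ by Corollary~\ref{cordegree}.

By the theorem of the primitive element, the field $\MM(\ff_1,\dots,\ff_r)$ is generated by a $\C$-linear combination of $\ff_1,\dots,\ff_r$. This combination has $\rho<\varepsilon_1$ by Lemma~\ref{lemrho}(2). So the field has degree at most~$D$ over~$\MM$, for every~$r$. It follows that all the $\ff_i$ lie in one finite extension of~$\MM$.

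That extension has only finitely many subfields containing~$\MM$. Hence there is an $i_0$ such that $\MM(\ff_i)=\MM(\ff_{i_0})$ for infinitely many~$i$. For these~$i$, the series $\ff_{i_0}$ is a polynomial in~$\ff_i$ over~$\MM$ of degree less than~$D$. Lemma~\ref{lemrho} gives $\rho(\ff_{i_0})\le D^2\rho(\ff_i)$, and the right side tends to zero. Thus $\rho(\ff_{i_0})=0$, and $\ff_{i_0}$ is modular by Theorem~\ref{thzero}. This contradiction proves that $\varepsilon_2$ exists.

Now suppose that no constant works for the odd weights. Then there are nonmodular series $\ff_i$ of odd weights with $\rho(\ff_i)<\varepsilon_2/2$ and $\rho(\ff_i)\to0$. The products $\ff_1\ff_i$ and $\ff_i^2$ have even weight and $\rho<\varepsilon_2$, so they are modular. From
$$
\ff_1=\ff_i\cdot\frac{\ff_1\ff_i}{\ff_i^2}
$$
and Lemma~\ref{lemrho}(3) we get $\rho(\ff_1)=\rho(\ff_i)$ for all~$i$. So $\rho(\ff_1)=0$, and Theorem~\ref{thzero} again gives a contradiction.
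\end{proof}

This proves Theorem~\ref{thmainintro}, and Corollary~\ref{corquot} follows from Lemma~\ref{lemrho}(1). To see that the growth condition cannot be relaxed, we adapt Liouville's construction of transcendental numbers.

\begin{lemma}\label{lemliouville}
Let $G,H\in M_w(\Gamma)$ be nonzero, and suppose that $\fu=\FJ(H/G)$ lies in $q\xi R$. Then $\fl=\sum_{i\ge1}\fu^{i!}$ lies in $\FS(0)\cap R$ and is not modular.
\end{lemma}
\begin{proof}
The sum converges in~$R$ and is fixed by~$\mu$. Only finitely many terms contribute to each power of~$\xi$, so $\fl\in\FS(0)$.

Let $F\in M_k(\Gamma)$ be nonzero with $\ord_\xi\FJ(F)=\nu$. Its leading coefficient has index $N\nu$, and has order at least~$\nu$ by Lemma~\ref{lemcorner}. So $\nu\le\kappa\sqrt N\,k$ by Proposition~\ref{proporder}(1).

Suppose that $\fl=\FJ(A/B)$ with $A,B$ holomorphic. Then
$$
\FJ(BG^{i!})\Big(\fl-\sum_{j\le i}\fu^{j!}\Big)
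$$
is the expansion of a nonzero holomorphic form of weight $O(i!)$, and its order is at least $(i+1)!$. This is impossible for large~$i$.
\end{proof}

\begin{prop}\label{propexample}
For every $\Gamma$ there is a nonmodular $\fl\in\FS(0)$ with $\rho(\fl)<\infty$ and $\liminf\delta(\fl,M)/M=0$.
\end{prop}
\begin{proof}
In Lemma~\ref{lemliouville}, take for $H$ a cusp form of large even weight~$w$, and for $G$ the Eisenstein series of that weight. Then $\FJ(G)$ is a unit of~$R$ and $\FJ(H)\in q\xi R$. For $i!<M\le(i+1)!$, the series $\FJ(G)^{i!}$ is a denominator of order~$M$ and size $w\cdot i!$. Thus $\delta(\fl,M)\le wM$ for $M\ge2$, and $\delta(\fl,(i+1)!)\le w\cdot i!$.
\end{proof}

\section{Prescribed Poles.}

We now prove the remaining statements of the Introduction, beginning with degree $g\ge3$. We use two facts.

The first is Andr\'e's theorem~\cite[Theorem~1]{Andre}: for a polarized variation of integral Hodge structure on a smooth connected algebraic variety, the connected algebraic monodromy group is normal in the derived group of the generic Mumford-Tate group.

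The second is that, for $g\ge3$, a proper totally geodesic submanifold of $\Half_g$ has real codimension at least $2g-2$; see~\cite{BO}.

\begin{lemma}\label{lemnoflow}
Let $g\ge3$, and let $Z\subset\Half_g$ be an irreducible component of the divisor of a nonzero modular form for $\Sp(2g,\Z)$. The stabilizer of~$Z$ in $\Sp(2g,\R)$ is discrete.
\end{lemma}
\begin{proof}
Let $S$ be the smooth locus of the image of $Z$ in the moduli space of abelian varieties with level~$3$ structure. It is a connected algebraic variety. If its generic Mumford-Tate group were smaller than $\GSp(2g)$, then $Z$ would lie in a proper totally geodesic submanifold. This is impossible, because $Z$ has real codimension two.

The monodromy group of~$S$ is infinite. Otherwise a finite cover of~$S$ would map nonconstantly to a bounded domain. By Andr\'e's theorem the monodromy group is therefore Zariski dense in $\Sp(2g)$.

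This group stabilizes~$Z$, so it normalizes the Lie algebra of the closed stabilizer of~$Z$. That Lie algebra is thus an ideal in the simple algebra $\mathfrak{sp}(2g,\R)$. It is not the whole algebra, since $Z\ne\Half_g$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thhigh}]
The forms $\psi$ are denominators, so $\rho(\ff)=0$. By Theorem~\ref{thzero} we have $\ff=\FJ(A/B)$ with $A,B$ holomorphic. We may assume that $\ff\ne0$.

Let $Y\subset U$ be an irreducible divisor, and let $x$ be a local equation for~$Y$ at a smooth point~$P$. The forms $A$ and $B$ are holomorphic functions of $(\tau,z,\xi)$ near $(P,0)$. Write $A=x^rA_1$ and $B=x^sB_1$ there, with $A_1$ and $B_1$ not divisible by~$x$.

We claim that $r\ge s$. If not, the polar divisor of $A/B$ contains all points with $(\tau,z)\in Y$ near~$P$ and $\operatorname{Im}\omega$ large. The irreducible component containing these points is then stable under all real translations of~$\omega$. This contradicts Lemma~\ref{lemnoflow}.

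For $t>0$, and for a Laurent series whose coefficients $\theta_m$ are meromorphic germs at~$P$ with poles of order $o(m)$ along~$Y$, put
$$
v_t\Big(\sum\theta_m\xi^m\Big)=\min_m\,(m+t\ord_Y\theta_m).
$$
The minimum is attained, and $v_t$ is additive on products by Gauss's lemma. The series $\ff$ is of this kind, by the hypothesis and Proposition~\ref{propdiv}. Some coefficient of~$B_1$, say that of $\xi^{m_1}$, is not divisible by~$x$. Hence $v_t(B_1)\le m_1$. From $B_1\ff=x^{r-s}A_1$ we get $v_t(\ff)\ge-m_1$ for all~$t$. Letting $t\to\infty$ shows that $\ord_Y\phi_m\ge0$ for every~$m$.

So no $\phi_m$ has a pole on~$U$. Since $n\ge2$, we have $\ff\in\FH(k)$, and Theorem~\ref{thhol} finishes the proof.
\end{proof}

For the rest of this section let $\Gamma=\Sp(4,\Z)$. The following lemma is the observation underlying~\cite{Aoki00}.

\begin{lemma}\label{lemaoki}
Let $\phi\ne0$ be a weak Jacobi form of even weight~$k$ and index~$\nu$ with $\ord\phi\ge\nu$. Then $k\ge10\nu$, and $\phi\,\xi^\nu$ is the leading term of $\FJ(F)$ for some $F\in M_k(\Gamma)$.
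\end{lemma}
\begin{proof}
The quotient $\phi/\Delta^\nu$ is a weak Jacobi form. By~\cite[Theorem~9.3]{EZ} it equals $\sum_{i=0}^\nu f_i\,\phi_{-2,1}^i\phi_{0,1}^{\nu-i}$, where $f_i$ is an elliptic modular form of weight $k-12\nu+2i$. Some $f_i$ is nonzero, so $k\ge10\nu$.

Suitably normalized, Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$ have leading terms $\Delta\phi_{-2,1}\xi$ and $\Delta\phi_{0,1}\xi$. Each $f_i$ is the constant term of a polynomial $F_i$ in the Siegel Eisenstein series of weights $4$ and~$6$. Take $F=\sum_iF_i\,\chi_{10}^i\chi_{12}^{\nu-i}$.
\end{proof}

Fix a nonzero $G\in M_w(\Gamma)$ of even weight, and put $s=\ord_\xi\FJ(G)$. Lemmas~\ref{lemcorner} and~\ref{lemaoki} show that $w\ge10s$. Assume that the leading coefficient of $\FJ(G)$ has order exactly~$s$, so that $\FJ(G)$ is $(q\xi)^s$ times a unit of~$R$. For a series~$\ff$, let $p(M)$ be the least $p\ge0$ such that the coefficients of $\xi^m$ in $(\xi^{-s}\FJ(G))^p\,\ff$ have no poles on~$U$ for $m<M$. We say that $\ff$ has {\em poles along~$G$\/} if $p(M)$ is finite for every~$M$.

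\begin{theorem}\label{thtwo}
Let $k$ be even, and let $\ff\in\FS(k)\cap R[1/q\xi]$ have poles along~$G$. Suppose that $w=10s$, or that
$$
\limsup_{M\to\infty}\frac{p(M)}{M}<\frac{10}{w-10s}.
$$
Then $\ff=\FJ(F/G^p)$ for some $p\ge0$ and some $F\in M_{k+pw}(\Gamma)$.

The constant is best possible. If $w>10s$, there is a nonmodular series in $\FS(0)\cap R$, with poles along~$G$, such that $p(M)\le10M/(w-10s)$ for all $M\ge1$.
\end{theorem}
\begin{proof}
Fix $M$ and put $p=p(M)$. For $F\in M_{k+pw}(\Gamma)$, consider
$$
\fp=\FJ(G)^p\ff-\FJ(F)\ \in\ \FS(k+pw)\cap R[1/q\xi].
$$
Suppose that $\nu=\ord_\xi\fp<M+ps$. The leading coefficient of~$\fp$ is then holomorphic on~$U$, so its index~$\nu$ is nonnegative. Its order is at least~$\nu$ by Lemma~\ref{lemcorner}, so it is a weak Jacobi form. By Lemma~\ref{lemaoki} we can change $F$ so as to increase~$\nu$. Starting from $F=0$, after finitely many steps we obtain a form~$F_M$ such that $f_M=F_M/G^{p(M)}$ satisfies
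$$
\ord_\xi\big(\ff-\FJ(f_M)\big)\ge M.
$$

The function $p(M)$ is nondecreasing. So for $p=p(M+1)$, the form $G^p(f_{M+1}-f_M)$ is holomorphic of weight $k+pw$, and its order in~$\xi$ is at least $M+ps$. If it is nonzero, Lemmas~\ref{lemcorner} and~\ref{lemaoki} give $k+pw\ge10(M+ps)$, that is,
$$
(w-10s)\,p(M+1)\ge10M-k.
$$
Under either hypothesis this fails for all large~$M$. Hence $f_M$ is eventually constant, and its expansion is~$\ff$.

Now let $w>10s$, and put $\fu=\FJ(\chi_{10}^{w/2}/G^5)$. It has weight zero and lies in $(q\xi)^hR$, where $h=(w-10s)/2$. By Lemma~\ref{lemliouville}, the series $\sum_i\fu^{i!}$ is not modular. Only the powers $\fu^j$ with $jh<M$ contribute below $\xi^M$. Therefore $p(M)\le5M/h=10M/(w-10s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corchi}]
Take $G=\chi_{10}$, so that $w=10$ and $s=1$. This form vanishes identically along $z=0$. Each of its Fourier-Jacobi coefficients therefore vanishes on $z\in\Z\tau+\Z$. It follows that $\ff$ has poles along~$G$, and the case $w=10s$ of Theorem~\ref{thtwo} applies.
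\end{proof}

\section{Concluding Remarks.}

The Main Theorem also covers the other Fricke sign. Let $g=2$ and $N>1$, and suppose that $\ff\in\FM(k)\cap\FF$ satisfies $\mu\ff=-(-1)^k\ff$. By~\cite{AIP} there is a nonzero cusp form~$\chi$ of weight~$11$ for $K(N)$ with Fricke sign~$-1$. Then $\FJ(\chi)\ff\in\FS(k+11)$, and its value of~$\rho$ is at most $\rho(\ff)$. So if $\rho(\ff)<\varepsilon$, then $\ff$ is the expansion of a meromorphic paramodular form with Fricke sign~$-1$.
\smallskip

The constants $\varepsilon_1$ and $D$ of Proposition~\ref{propalg} are explicit in terms of $c_n$, $N$ and~$k_0$. The constant $\varepsilon$ of the Main Theorem comes from an argument by contradiction, and we have no explicit value for it. In Theorem~\ref{thtwo} the critical rate is governed by the number~$10$, which is the least ratio of weight to vanishing order for $\Sp(4,\Z)$. We do not know whether the corresponding ratio governs the critical rate in higher degree or at higher level.

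\end{document}
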